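\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Ly}{\mathscr{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
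\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title[Dimension-Free Nonlinear Matrix Concentration]{From Poincar\'e Inequalities and Convexity\\ to Dimension-Free Nonlinear Matrix Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper removes the dimensional factor from matrix concentration for arbitrary Lipschitz functions of a log-concave random vector, provided that the function is sufficiently noncommutative. Let $\alpha$ be the Poincar\'e constant of the vector. If a $d\times d$ matrix function has carr\'e du champ at most $\sigma^2$ and Lipschitz constant $v$ in the Frobenius norm, then its expected deviation in operator norm is at most $C\sqrt{\alpha}\,\sigma\,(1+\log d/\log(2+\sigma/v))$. The same bound holds on closed manifolds with nonnegative Ricci curvature. The main tool is a Li--Yau inequality for the matrix Fisher information, in which noncommutativity does the work that is usually done by a bound on the dimension.
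\end{abstract}

\maketitle

\section{Introduction}

A matrix concentration inequality bounds the operator norm of a centered random matrix by a standard deviation $\sigma$, multiplied by a power of the logarithm of the dimension $d$; see~\cite{Tro15}. Two programs have shaped the recent development of the subject.

The first program enlarges the class of models. Aoun, Banna, and Youssef~\cite{ABY20} and Huang and Tropp~\cite{HT21a} showed that a Poincar\'e inequality controls every matrix-valued Lipschitz function, with no assumption of independence or linearity. The resulting bound has order $\sigma\log d$.

The second program removes the logarithm. It is needed for diagonal matrices, but it is absent from the classical ensembles. For Gaussian matrices, Bandeira and Boedihardjo~\cite{BB21} and Bandeira, Boedihardjo, and van Handel~\cite{BBvH23} proved that it disappears once a second parameter $v$ is small compared with $\sigma$. This phenomenon is called \emph{intrinsic freeness}. Its proofs rely on Gaussian calculations or on a comparison with a Gaussian model.

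This paper joins the two programs. We prove that a Poincar\'e inequality yields a bound of order $\sigma$ for every Lipschitz function with $v\le\sigma d^{-\eps}$, as soon as the underlying space has nonnegative curvature. The function need not have any algebraic form, and the coordinates of the random vector need not be independent. Together with the recent proof of the Kannan--Lov\'asz--Simonovits conjecture~\cite{BKL26}, this gives a nonlinear, logarithm-free matrix concentration inequality for all isotropic log-concave measures.

The idea is to run the heat flow on a positive matrix function and to follow the Dirichlet energy of its square root. For scalar functions on an $n$-dimensional manifold with nonnegative Ricci curvature, the Li--Yau inequality bounds this energy by a multiple of $n/t$ at time $t$. For matrix functions, Bochner's formula contains crossing and noncrossing terms, which cancel in the commutative case. We show that, when the crossing term is small, the other terms force a decay of order $1/t$ in every dimension. A spectral projection onto unusually large eigenvalues therefore flattens out within a bounded time, and it cannot travel far along the spectrum in that time. These two facts are incompatible unless the number of large eigenvalues falls off very quickly.

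The result has limits. It does not identify a sharp leading constant. It is dimension-free only when $v/\sigma$ is polynomially small, whereas a polylogarithmic ratio suffices for Gaussian matrices. It also does not address the question from~\cite{HT21a} about log-Sobolev inequalities, which concerns functions with no restriction on $v$.

\section{Main result}

We describe the setting, state the theorem, and give some examples. Earlier work is discussed in Section~\ref{sec:related}.

\subsection{Notation}

Write $\Sym_d$ for the self-adjoint $d\times d$ complex matrices and $\preccurlyeq$ for the semidefinite order. The operator norm is $\norm{\cdot}$, the Frobenius norm is $\fnorm{\cdot}$, and the trace is not normalized. Scalar functions act on $\Sym_d$ through the spectral theorem. We set $\{P,Q\}=PQ+QP$ and $[P,Q]=PQ-QP$. The letter $C$ denotes an absolute constant.

\subsection{The probability space}

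\begin{assumption}[Conditions]\label{ass:main}
The probability space $(\Omega,\mu)$ has one of the following forms.
\begin{enumerate}
\item[(A)] $\Omega=\R^n$, and $\mu$ is log-concave.
\item[(B)] $\Omega$ is a closed $n$-dimensional Riemannian manifold, and $\mu$ has density $e^{-V}$, where $V$ is smooth and $\operatorname{Ric}+\operatorname{Hess}V\succcurlyeq0$.
\end{enumerate}
Moreover, $\Var_\mu[u]\le\alpha\E|\nabla u|^2$ for all smooth Lipschitz functions $u:\Omega\to\R$.
\end{assumption}

Expectations are taken with respect to $\mu$. On a manifold, $\partial_1,\dots,\partial_n$ denote covariant derivatives in an orthonormal frame.

\subsection{Two Lipschitz parameters}

Let $f:\Omega\to\Sym_d$ be Lipschitz in case (A) and smooth in case (B). Its matrix carr\'e du champ is $\Gamma(f)=\sum_i(\partial_if)^2$. Fix positive numbers $\sigma$ and $v$ such that
\begin{equation}\label{eqn:params}
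\Gamma(f)\preccurlyeq\sigma^2\,\Id
\qquad\text{and}\qquad
\fnorm{f(x)-f(y)}\le v\cdot\operatorname{dist}(x,y).
\end{equation}
The first bound is required almost everywhere with respect to volume, and the second for all $x,y\in\Omega$. The number $\sigma^2$ plays the part of the variance proxy in~\cite{HT21a}. The ratio $v/\sigma$ is small when the fluctuations are spread over many directions in $\Sym_d$.

\begin{example}[Gaussians]
Let $\mu$ be the standard normal measure, so $\alpha=1$, and let $f(x)=\sum_ix_iA_i$. We may take $\sigma^2=\norm{\sum_iA_i^2}$ and let $v^2$ be the norm of the covariance matrix of the entries of $f$. These are the parameters of~\cite{BBvH23}. A diagonal matrix with independent standard entries has $\sigma=v=1$. A Wigner matrix has $\sigma\asymp\sqrt d$ and $v\asymp1$.
\end{example}

\subsection{Tail and expectation bounds}

\begin{theorem}[Nonlinear concentration]\label{thm:main}
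Enforce Assumption~\ref{ass:main}, and let $f$ satisfy~\eqref{eqn:params}. Define
\[
\kappa:=2+\frac{\sigma}{v}
\qquad\text{and}\qquad
r:=\frac{\E\fnorm{f-\E f}^2}{\alpha\sigma^2}\le d .
\]
For all $\lambda\ge1$,
\begin{equation}\label{eqn:tail}
\mathbb{P}\bigl\{\norm{f-\E f}>C\sqrt\alpha\,\sigma\lambda\bigr\}\le r\,\kappa^{-\lambda}.
\end{equation}
In particular,
\begin{equation}\label{eqn:mean}
\E\norm{f-\E f}\le C\sqrt\alpha\,\sigma\left(1+\frac{\log(1+r)}{\log(2+\sigma/v)}\right).
\end{equation}
\end{theorem}

The proof appears in Section~\ref{sec:count}, after we develop the tools in Sections~\ref{sec:cross}--\ref{sec:liyau}.

When $v\asymp\sigma$, the theorem returns the bound $\sqrt\alpha\,\sigma\log d$ of~\cite{HT21a}. This order is attained by a diagonal matrix of independent exponential variables. When $v\le\sigma d^{-\eps}$, the bound is $C\eps^{-1}\sqrt\alpha\,\sigma$. For fixed $\eps$, this order is attained by every Gaussian series in that range, because the expected norm of such a series is at least a constant multiple of $\norm{\sum_iA_i^2}^{1/2}$.

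\begin{remark}[Variants]
A rectangular function $h$ is handled by the self-adjoint dilation $\left[\begin{smallmatrix}0&h\\h^*&0\end{smallmatrix}\right]$. If $f$ is defined only on a convex body that supports $\mu$, compose it with the nearest-point projection onto the body; this preserves~\eqref{eqn:params}.
\end{remark}

\subsection{Examples}

\subsubsection{Log-concave measures}

The Kannan--Lov\'asz--Simonovits conjecture is now a theorem: an isotropic log-concave measure on $\R^n$ has Poincar\'e constant $\alpha\le C$. See~\cite[Thm.~1.1]{BKL26}, and see~\cite{BK26} for the bound $\alpha\le25$.

\begin{corollary}\label{cor:kls}
Let $X$ be an isotropic log-concave random vector, and let $f$ satisfy~\eqref{eqn:params}. For all $\eps\in(0,1]$,
\[
\E\norm{f(X)-\E f(X)}\le\frac{C}{\eps}\,(\sigma+d^{\eps}v).
\]
\end{corollary}

\begin{proof}
Apply~\eqref{eqn:mean} with $\sigma+d^\eps v$ in place of $\sigma$. Then $\kappa\ge(1+d)^\eps$.
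\end{proof}

\subsubsection{Sums of dependent nonlinear terms}

Split an isotropic log-concave vector into blocks $X_1,\dots,X_m$. Suppose that $f_1,\dots,f_m$ satisfy~\eqref{eqn:params} with parameters $\sigma_0$ and $v_0\le\sigma_0d^{-\eps}$. Their sum has parameters $\sqrt m\,\sigma_0$ and $\sqrt m\,v_0$, so
\[
\E\Bigl\lVert\sum_{k=1}^m\bigl(f_k(X_k)-\E f_k(X_k)\bigr)\Bigr\rVert\le\frac C\eps\sqrt m\,\sigma_0 .
\]
Thus the summands exhibit square-root cancellation with no logarithmic loss, although they are dependent.

\subsubsection{Nonlinear tensor features}

Let $X$ and $Y$ be $p\times q$ matrices whose $2pq$ entries are jointly isotropic and log-concave. Form the $p^2\times q$ matrix
\[
h_{(i,j),k}=\varphi_{ijk}(X_{ik},Y_{jk}),
\]
where the $\varphi_{ijk}$ are smooth functions whose first partial derivatives are bounded by one. The derivative of $h$ with respect to $X_{ik}$ is supported on the $p$ entries $((i,\cdot),k)$, and similarly for $Y_{jk}$. Hence the dilation satisfies~\eqref{eqn:params} with $\sigma^2=2p\max\{p,q\}$ and $v^2=4p$. We obtain
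\[
\E\norm{h-\E h}\le C\sqrt{p(p+q)} .
\]
This order is attained for Gaussian entries and $\varphi_{ijk}(s,t)=s$.

\subsubsection{Manifolds without positive curvature}

Case (B) includes all closed Ricci-flat manifolds. For the flat torus $\R^n/\Lambda$, the theorem holds with $\alpha=(2\pi\ell)^{-2}$, where $\ell$ is the length of a shortest nonzero vector in the dual lattice. No other feature of the lattice enters.

\section{Related work}\label{sec:related}

\subsection{Functional inequalities}

Exponential matrix concentration was derived from a matrix Poincar\'e inequality in~\cite{ABY20}. The papers~\cite{HT21a,GKS21} show that the scalar inequality is enough. A positive curvature bound improves the factor $\log d$ to $\sqrt{\log d}$~\cite{HT21b}. Recent work treats quantum Markov semigroups~\cite{JW26,GJXZ26} and matroids~\cite{Erc26}. These results do not involve the parameter $v$, so their operator-norm bounds must retain a logarithm.

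\subsection{Intrinsic freeness}

Tropp~\cite{Tro18} identified crossing terms as the source of the dimensional factor for Gaussian series. Bandeira and Boedihardjo~\cite{BB21} proved the bound $C_\eps(\sigma+d^\eps v)$ for these series. Corollary~\ref{cor:kls} extends their bound to all Lipschitz functions and all isotropic log-concave measures. The sharper Gaussian estimate $2\sigma+C\sqrt{\sigma v}\,(\log d)^{3/4}$ is due to~\cite{BBvH23}. There are versions for independent sums~\cite{BvH24}, for polynomials of independent variables~\cite{BLNvH25}, and for matrices whose entries are nonlinear causal functionals~\cite{BDM26}.

One nonlinear case of Theorem~\ref{thm:main} follows from known results. Pisier's inequality~\cite{Pis86} reduces a function of a Gaussian vector to a Gaussian series, and Caffarelli's theorem~\cite{Caf00} extends this reduction to uniformly log-concave measures. This route is credited to van Handel in~\cite{HT21a}, and it can be combined with~\cite{BBvH23}. Its constant is governed by a positive lower bound on $\operatorname{Hess}V$, so it gives nothing for the uniform measure on a convex body. Our proof makes no comparison with a Gaussian matrix.

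\subsection{Curvature and dimension}

The energy of the square root of a positive matrix is the Fisher information of Wigner and Yanase~\cite{WY63}. Our decay estimate is modeled on the integrated form of the Li--Yau inequality~\cite{LY86}. It also resembles Voiculescu's bound on the free Fisher information after adding semicircular noise~\cite{Voi98}. Commutators have a favorable sign in the Bochner formula of Eells and Sampson~\cite{ES64} for maps into the cone of positive matrices, which suggested our calculation. The final step combines the level-set iteration of Gromov and Milman~\cite{GM83} with a short-time semigroup estimate in the spirit of Ledoux~\cite{Led94}.

\section{A bound for crossings}\label{sec:cross}

For a family $P=(P_1,\dots,P_n)$ in $\Sym_d$, define
\[
|P|^2:=\sum_i\fnorm{P_i}^2
\qquad\text{and}\qquad
v(P):=\max_{|z|=1}\Bigl\lVert\sum_iz_iP_i\Bigr\rVert_{\mathrm F}.
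\]
The Gram matrix $[\tr P_iP_j]$ is real, so the maximum is the same for real and complex $z$. By duality, $\sum_i|\tr P_iT|^2\le v(P)^2\fnorm{T}^2$ for every complex matrix $T$. The next lemma is an elementary variant of the crossing estimates in~\cite{BBvH23}.

\begin{lemma}[Crossings]\label{lem:cross}
For any four families $P,Q,R,S$ in $\Sym_d$,
\[
\Bigl|\sum_{i,j}\tr(P_iQ_jR_iS_j)\Bigr|\le v(P)\,v(Q)\,|R|\,|S|.
\]
\end{lemma}

\begin{proof}
Let $T^{st}=\sum_iR_i\mathbf e_t\mathbf e_s^*P_i$. The sum equals $\sum_{j,s,t}(S_j)_{ts}\tr(Q_jT^{st})$. By Cauchy--Schwarz and duality, its modulus is at most $|S|\,v(Q)\,(\sum_{s,t}\fnorm{T^{st}}^2)^{1/2}$. Since $(T^{st})_{ab}=\sum_i(R_i)_{at}(P_i)_{sb}$,
\[
\sum_{s,t}\fnorm{T^{st}}^2=\sum_{a,t}\Bigl\lVert\sum_i(R_i)_{at}P_i\Bigr\rVert_{\mathrm F}^2\le v(P)^2|R|^2.\qedhere
\]
\end{proof}

\section{Bochner inequality for the square root}\label{sec:bochner}

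We call the space \emph{regular} in case (B). We also call it regular in case (A) when $\mu$ has a smooth density $e^{-V}$ and each derivative of $V$ of order at least two is bounded. A function is \emph{regular} if it is smooth and bounded, with bounded derivatives of every order. We work on a regular space until Section~\ref{sec:approx}, where we remove this restriction.

Let $L=\Delta-\nabla V\cdot\nabla$, and let $P_t=e^{tL}$ be the associated Markov semigroup. Both act entrywise on matrices. We use the following standard facts; see~\cite{BGL14}.

\begin{fact}\label{fact:diff}
On a regular space, $P_t$ preserves regular functions, with bounds that are locally uniform in $t$. For regular real functions $u$ and $u'$,
\[
\E[u'Lu]=-\E[\nabla u'\cdot\nabla u],\qquad
\E(Lu)^2\ge\E\sum_{i,j}(\partial_i\partial_ju)^2,\qquad
|\nabla P_tu|\le\sup|\nabla u| .
\]
\end{fact}

The last two statements are the only uses of curvature in the argument. In case (A), the function $Lu$ and its derivatives grow at most linearly, so all the integrals below converge and may be differentiated in time.

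For arrays of matrix functions, write $\ip{U}{U'}=\re\sum\E\tr(U^*U')$, where the sum runs over the indices of the array. Let $\norm{\cdot}_2$ be the corresponding norm.

Fix a regular function $\xi:\Omega\to\Sym_d$ with $\xi\succcurlyeq\Id$. At each point, the Lyapunov operator $\Ly T=\{\xi,T\}$ is self-adjoint for the trace inner product. Its inverse
\begin{equation}\label{eqn:lyap}
\Ly^{-1}T=\int_0^\infty e^{-\tau\xi}\,T\,e^{-\tau\xi}\,d\tau
\end{equation}
preserves positivity and satisfies $\fnorm{\Ly^{-1}T}\le\frac12\fnorm{T}$. Define
\[
D_i:=\partial_i\xi,\qquad Y_i:=\Ly^{-1}D_i,\qquad
W_{ij}:=Y_iD_j+D_iY_j,\qquad N:=2\,\Ly^{-1}\Bigl(\sum_iD_i^2\Bigr).
\]
The \emph{dissipation} and the \emph{crossing term} are
\[
\cD:=\ip{L\xi}{L\xi+N}
\qquad\text{and}\qquad
\cX:=\sum_{i,j}\E\tr W_{ij}^2 .
\]
The number $\cX$ is real because $W_{ij}^*=W_{ji}$. Here is the main new tool.

\begin{proposition}[Bochner inequality]\label{prop:bochner}
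With these definitions,
\[
\norm{L\xi}_2^2\le54^2\,\bigl(\cD+\tfrac32|\cX|\bigr).
\]
\end{proposition}

The proof takes the rest of the section. Up to errors controlled by $\cD$ and $\cX$, we will bound $\norm{L\xi}_2$ above by $\sqrt2\,a$ and below by $2a$, for the same quantity $a$. We need the following notation:
\begin{gather*}
H_{ij}:=\partial_i\partial_j\xi,\qquad
Z_{ij}:=\tfrac12(W_{ij}+W_{ji})=\tfrac12\{Y_i,D_j\}+\tfrac12\{Y_j,D_i\},\\
A_{ij}:=Y_i\xi Y_j,\qquad B_{ij}:=Y_iY_j\xi,\qquad
G:=\sum_iY_i^2,\qquad \Xi:=\sum_iY_i\xi Y_i\succcurlyeq0 .
\end{gather*}
Set $a:=\norm{A}_2$. Since $D_i=\xi Y_i+Y_i\xi$,
\begin{equation}\label{eqn:W}
W_{ij}=2A_{ij}+B_{ij}+B_{ji}^*
\qquad\text{and}\qquad
a^2=\E\tr(G\xi G\xi).
\end{equation}

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
Let $T:\Omega\to\Sym_d$ be regular, and let $Q=\Ly^{-1}T$. Then
\[
\ip{L\xi}{Q}=-\sum_j\ip{Y_j}{\partial_jT}+\ip{G}{T}+2\ip{\Xi}{Q}.
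\]
\end{lemma}

\begin{proof}
Differentiate $\{\xi,Q\}=T$ to get $\Ly\,\partial_jQ=\partial_jT-\{D_j,Q\}$. Therefore
\[
\ip{L\xi}{Q}=-\sum_j\ip{\Ly Y_j}{\partial_jQ}
=-\sum_j\ip{Y_j}{\partial_jT}+\sum_j\ip{\{Y_j,D_j\}}{Q}.
\]
Finally, $\sum_j\{Y_j,D_j\}=\Ly G+2\Xi$.
\end{proof}

\subsection{What the dissipation controls}

Apply Lemma~\ref{lem:ibp} with $T=2\sum_iD_i^2$. We have $\partial_jT=2\sum_i\{D_i,H_{ij}\}$, and $H_{ij}=H_{ji}$. Hence
\begin{equation}\label{eqn:first}
\ip{L\xi}{N}=-2\ip{H}{Z}+2\norm{(Y_iD_j)}_2^2+2\ip{\Xi}{N}.
\end{equation}
The arrays $(Y_iD_j)$ and $(D_iY_j)$ have equal norms. Their sum is $W$, and their difference is $K_{ij}:=[Y_iY_j,\xi]$. The parallelogram law and the definition of $Z$ give
\begin{equation}\label{eqn:Z}
4\norm{(Y_iD_j)}_2^2=\norm{W}_2^2+\norm{K}_2^2
\qquad\text{and}\qquad
\norm{Z}_2^2=\tfrac12\norm{W}_2^2+\tfrac12\cX .
\end{equation}
By Fact~\ref{fact:diff}, $\cR:=\norm{L\xi}_2^2-\norm{H}_2^2$ is nonnegative. Insert~\eqref{eqn:Z} into~\eqref{eqn:first}, and complete the square:
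\begin{equation}\label{eqn:square}
\cD+\tfrac12\cX=\cR+\norm{H-Z}_2^2+\tfrac12\norm{K}_2^2+2\ip{\Xi}{N}.
\end{equation}

To bound the last term from below, fix a point and diagonalize $\xi$, with eigenvalues $s_1,\dots,s_d$. By~\eqref{eqn:lyap},
\[
\tr(\Xi N)=2\sum_{i,j,k,l}s_k\int_0^\infty\bigl|(Y_ie^{-\tau\xi}D_j)_{kl}\bigr|^2\,d\tau
\ge4\sum_{i,j,k,l}s_ks_l\,\bigl|(Y_iY_j)_{kl}\bigr|^2 .
\]
The inequality is Cauchy--Schwarz, applied to $(Y_iY_j)_{kl}=\int_0^\infty(Y_ie^{-\tau\xi}D_j)_{kl}\,e^{-\tau s_l}\,d\tau$. In the same basis, $(K_{ij})_{kl}=(s_l-s_k)(Y_iY_j)_{kl}$. Since $\frac12(s_k-s_l)^2+4s_ks_l\ge\frac12(s_k^2+s_l^2)$, we conclude that
\[
\tfrac12\norm{K}_2^2+\ip{\Xi}{N}\ge\tfrac12\norm{(\xi Y_iY_j)}_2^2+\tfrac12\norm{(Y_iY_j\xi)}_2^2=\norm{B}_2^2 .
\]
Thus~\eqref{eqn:square} implies
\begin{equation}\label{eqn:control}
\cR+\norm{H-Z}_2^2+\norm{B}_2^2+\ip{\Xi}{N}+|\cX|\;\le\;\cD+\tfrac32|\cX|\;=:\;\delta^2 .
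\end{equation}
Every term on the left is nonnegative, and we take $\delta\ge0$.

\subsection{Upper bound for the generator}

Use the triangle inequality, followed by~\eqref{eqn:Z}, \eqref{eqn:W}, and~\eqref{eqn:control}:
\begin{equation}\label{eqn:upper}
\norm{L\xi}_2=\bigl(\cR+\norm{H}_2^2\bigr)^{1/2}
\le\delta+\norm{Z}_2
\le\delta+\frac{\norm{W}_2+\delta}{\sqrt2}
\le\sqrt2\,a+4\delta .
\end{equation}
Noncommutativity enters here. In the absence of crossings, $(W_{ij})$ and $(W_{ji})$ are orthogonal, so symmetrizing in $i$ and $j$ gains a factor $\sqrt2$.

\subsection{Lower bound for the generator}

We test $L\xi$ against $M:=2\,\Ly^{-1}(\xi G\xi)$. In the eigenbasis of $\xi$, its entries are $2s_ks_l(s_k+s_l)^{-1}G_{kl}$. The harmonic mean is at most the geometric mean, so $\norm{M}_2\le a$. Lemma~\ref{lem:ibp}, with $T=2\xi G\xi$, gives
\begin{equation}\label{eqn:second}
\begin{split}
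\ip{L\xi}{M}={}&-4\re\sum_j\E\tr(Y_jD_jG\xi)
-4\re\sum_{i,j}\E\tr\bigl(\xi(\partial_jY_i)A_{ij}\bigr)\\
&+2a^2+2\ip{\Xi}{M}.
\end{split}
\end{equation}
We estimate the first, second, and fourth terms in turn.

Since $\sum_jY_jD_j=G\xi+\Xi$, the first term equals $-4a^2-4\re\E\tr(\Xi G\xi)$. Moreover, $\tr(\Xi G\xi)=\sum_{i,j}\tr(B_{ij}^*A_{ij})$. So the first term is at most $-4a^2+4a\delta$.

Next, differentiate $\Ly Y_i=D_i$ to obtain
\[
\Ly\,\partial_jY_i=H_{ij}-\{D_j,Y_i\}
=(H_{ij}-Z_{ij})+\tfrac12\bigl(B_{ji}+B_{ji}^*-B_{ij}-B_{ij}^*\bigr).
\]
This array has norm at most $3\delta$. Every matrix $T$ satisfies $\fnorm{\xi T}\le\fnorm{\Ly T}$, so the second term is at most $12a\delta$.

Last, expand $\sum_iD_i^2=\xi G\xi+\Ly\,\Xi+\sum_iY_i\xi^2Y_i$. Because $\Ly^{-1}$ preserves positivity, $M\preccurlyeq N$. The fourth term is therefore at most $2\ip{\Xi}{N}\le2\delta^2$. Altogether,
\begin{equation}\label{eqn:lower}
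a\,\norm{L\xi}_2\ge-\ip{L\xi}{M}\ge2a^2-16a\delta-2\delta^2 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bochner}}

Comparing~\eqref{eqn:upper} with~\eqref{eqn:lower}, we find that $(2-\sqrt2)a^2\le20a\delta+2\delta^2$. This forces $a\le35\delta$. Now~\eqref{eqn:upper} gives $\norm{L\xi}_2\le54\delta$.\qed

\section{Decay of the Fisher information}\label{sec:liyau}

The Bochner inequality integrates to an estimate of Li--Yau type, in which neither $n$ nor $d$ appears. The Poincar\'e inequality is not used in this section.

\begin{theorem}[Dimension-free Li--Yau inequality]\label{thm:liyau}
On a regular space, let $\rho_0:\Omega\to\Sym_d$ be a regular function with $\rho_0\succcurlyeq\Id$. Suppose that $\rho_0$ is $\theta$-Lipschitz in the Frobenius norm, and set $m:=\E\tr(\rho_0-\Id)$. Then, for all $t>0$,
\[
J(t):=\E\tr\Gamma\bigl((P_t\rho_0)^{1/2}\bigr)\le C_0\,m\left(\frac1t+\theta^2\right),
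\qquad\text{where $C_0=1500$.}
\]
\end{theorem}

\begin{proof}
We may assume that $m$ and $\theta$ are positive. Let $\rho_t=P_t\rho_0\succcurlyeq\Id$ and $\xi=\rho_t^{1/2}$, and adopt the notation of Section~\ref{sec:bochner}. The product rule gives
\[
\Ly\,\partial_t\xi=L(\xi^2)=\Ly L\xi+2\sum_iD_i^2 .
\]
Thus $\partial_t\xi=L\xi+N$. Since $J=\norm{D}_2^2$, it follows that $J'=-2\cD$.

Apply the gradient bound in Fact~\ref{fact:diff} to $\tr(T\rho_0)$ for each $T\in\Sym_d$. It shows that $\rho_t$ is $\theta$-Lipschitz in the Frobenius norm. As $D_i=\Ly^{-1}\partial_i\rho_t$ and $Y_i=\Ly^{-1}D_i$, at every point we have
\[
v(D)\le\tfrac12\theta,\qquad v(Y)\le\tfrac12v(D),\qquad|Y|\le\tfrac12|D| .
\]
The sum $\sum_{i,j}\tr W_{ij}^2$ consists of four crossings, each with two factors $D$ and two factors $Y$. Lemma~\ref{lem:cross} yields $|\cX|\le\theta^2J/4$.

Since $(s-1)^2\le s^2-1$ for $s\ge1$, we have $\norm{\xi-\Id}_2^2\le\E\tr(\rho_t-\Id)=m$. Hence
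\[
J=-\ip{\xi-\Id}{L\xi}\le\sqrt m\,\norm{L\xi}_2 .
\]
Proposition~\ref{prop:bochner} now produces the differential inequality
\[
J'\le-\frac{2}{54^2}\norm{L\xi}_2^2+3|\cX|\le-\frac{J^2}{C_0m}+\theta^2J .
\]
Suppose that $J(t)>0$. By Gronwall's lemma, $J$ is positive on $[0,t]$, and $(1/J)'\ge(C_0m)^{-1}-\theta^2/J$ there. Integrating,
\[
\frac1{J(t)}\ge\frac{1-e^{-\theta^2t}}{C_0m\,\theta^2}\ge\frac{t}{C_0m\,(1+\theta^2t)} .\qedhere
\]
\end{proof}

\section{Counting large eigenvalues}\label{sec:count}

The last technical result says that each step of bounded length along the spectrum divides the expected number of remaining eigenvalues by $\kappa$.

\begin{theorem}[Eigenvalue counts]\label{thm:count}
There is an absolute constant $w\ge1$ with the following property. Consider a regular space that satisfies Assumption~\ref{ass:main} with $\alpha=1$. Let $f$ be smooth, with bounded derivatives of every positive order. Assume that $\E f=0$ and that~\eqref{eqn:params} holds with $\sigma=1$. Define
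\[
\cN(s):=\E\tr\mathbf 1_{[s,\infty)}(f).
\]
Then $\cN(s+2w)\le\kappa^{-1}\cN(s)$ for all $s\ge w$, where $\kappa=2+1/v$.
\end{theorem}

We derive the main result first.

\subsection{Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:count}}\label{sec:approx}

Suppose that the space is regular and that $f$ has bounded derivatives of every positive order. This covers case (B). Center $f$, and rescale the metric and the function so that $\alpha=\sigma=1$. The Poincar\'e inequality, applied to each entry, gives $r\le\E\tr\Gamma(f)\le d$.

The expected number of eigenvalues of $f$ with modulus at least $w$ is at most $\E\tr f^2=r$. Apply Theorem~\ref{thm:count} repeatedly to $f$ and $-f$. For each integer $k\ge0$,
\[
\mathbb{P}\bigl\{\norm{f}\ge(2k+1)w\bigr\}\le r\,\kappa^{-k}.
\]
The choice $k=\lceil\lambda\rceil$ proves~\eqref{eqn:tail} with $C=5w$.

In the general case (A), convolve both $\mu$ and $f$ with the normal distribution of covariance $\eps\Id$. The conditions~\eqref{eqn:params} are convex in $f$, so the smoothed function $f_\eps$ inherits them. Its derivatives of positive order are bounded. The smoothed measure is log-concave, and it has Poincar\'e constant at most $\alpha+\eps$ by tensorization. Its potential is $|x|^2/(2\eps)-\Lambda(x/\eps)$ up to a constant, where $\Lambda$ is the logarithmic Laplace transform of $e^{-|y|^2/(2\eps)}\mu(dy)$. The derivatives of $\Lambda$ of order at least two are cumulants of $\eps^{-1}$-uniformly log-concave measures, so each of them is bounded. The smoothed space is therefore regular.

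If $X\sim\mu$ and $X'$ is an independent standard normal vector, then $f_\eps(X+\sqrt\eps X')\to f(X)$ in $L_2$ as $\eps\to0$. Both~\eqref{eqn:tail} and the bound $r\le d$ pass to the limit. To obtain~\eqref{eqn:mean}, integrate~\eqref{eqn:tail} over $\lambda\ge1+\log(1+r)/\log\kappa$.\qed

\subsection{Proof of Theorem~\ref{thm:count}}

Fix a smooth function $\varphi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. Write $\varphi'(x)=\int e^{\mathrm iux}\,\nu(du)$, and let $b$ be the total variation of the complex measure $\nu$. This is an absolute constant, and $|\varphi'|\le b$. We will take $w$ large in terms of $b$ and $C_0$.

\subsubsection{Spectral cutoffs}

Given $s\ge w$, define the regular functions
\[
g:=\varphi\Bigl(\frac{f-s}{w}\Bigr)
\qquad\text{and}\qquad
h:=\varphi\Bigl(\frac{f-s-w}{w}\Bigr).
\]
They satisfy $gh=h$, $\E\tr g\le\cN(s)$, and $\E\tr h\ge\cN(s+2w)$.

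\begin{lemma}\label{lem:cutoff}
The function $h$ is $(bv/w)$-Lipschitz in the Frobenius norm, and
\[
\Gamma(g)\preccurlyeq\frac{b^2}{w^2}\,\Id,\qquad
\E\tr\Gamma(g)\le\frac{2b^2}{w^2}\,\cN(s),\qquad
\norm{\E g}\le\frac1{w^2}.
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $f$, the derivative of $\psi(f)$ is the entrywise product of $\partial_if$ with the matrix of divided differences of $\psi$ at the eigenvalues~\cite[Thm.~V.3.3]{Bha97}. For both cutoffs, the divided differences have modulus at most $b/w$. This proves the Lipschitz bound. For $g$, they vanish unless one of the two eigenvalues exceeds $s$. Hence
\[
\tr\Gamma(g)\le\frac{2b^2}{w^2}\tr\bigl[\mathbf 1_{[s,\infty)}(f)\,\Gamma(f)\bigr],
\]
which proves the trace bound. With $\tilde f=(f-s)/w$, the same formula reads
\[
\partial_ig=\frac1w\int_0^1\!\!\int e^{\mathrm iu\tau\tilde f}\,(\partial_if)\,e^{\mathrm iu(1-\tau)\tilde f}\,\nu(du)\,d\tau .
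\]
The block column $(\partial_if)_i$ has operator norm $\norm{\Gamma(f)}^{1/2}\le1$, and the unitary factors do not change this norm. The bound on $\Gamma(g)$ follows from the triangle inequality. Last, $0\preccurlyeq g\preccurlyeq f^2/s^2$. The Poincar\'e inequality for the coordinates of $fz$, where $z\in\mathbb C^d$, gives $\E f^2\preccurlyeq\E\Gamma(f)\preccurlyeq\Id$.
\end{proof}

\subsubsection{The case $v\ge1$}

Here $\kappa\le3$, and the Poincar\'e inequality is enough. For large $w$,
\[
\cN(s+2w)\le\E\tr g^2\le\E\tr\Gamma(g)+\tr\bigl[(\E g)^2\bigr]
\le\frac{2b^2+1}{w^2}\,\cN(s)\le\frac{\cN(s)}3 .
\]

\subsubsection{The heat flow}

From now on, $v<1$, so $\kappa\le3/v$. Define
\[
\rho_0:=\Id+\frac{12}{v}\,h
\qquad\text{and}\qquad
m:=\E\tr(\rho_0-\Id)\ge\frac{12}{v}\,\cN(s+2w).
\]
It suffices to prove that $m\le4\cN(s)$. Suppose instead that $m>4\cN(s)$.

By Lemma~\ref{lem:cutoff}, $\rho_0$ has Lipschitz constant $\theta=12b/w$ in the Frobenius norm. Take $w\ge(12b)^2$, so that $\theta^2\le1/w$. Let $\rho_t=P_t\rho_0$ and $\xi_t=\rho_t^{1/2}$. Theorem~\ref{thm:liyau} gives
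\begin{equation}\label{eqn:J}
J(t)\le\frac{2C_0m}{t}\qquad\text{for $0<t\le w$.}
\end{equation}
We follow the mass that remains on the large eigenvalues of $f$:
\[
\Phi(t):=\E\tr\bigl[g\,(\rho_t-\Id)\bigr].
\]
Since $gh=h$, we have $\Phi(0)=m$.

\subsubsection{The mass moves slowly}

Integrate by parts, and use $\partial_i\rho_t=\{\xi_t,\partial_i\xi_t\}$. By Cauchy--Schwarz,
\[
|\Phi'(t)|=\Bigl|\sum_i\E\tr\bigl[(\partial_ig)(\partial_i\rho_t)\bigr]\Bigr|
\le2\,J(t)^{1/2}\bigl(\E\tr[\rho_t\,\Gamma(g)]\bigr)^{1/2}.
\]
Write $\rho_t=(\rho_t-\Id)+\Id$, and apply the two bounds on $\Gamma(g)$ from Lemma~\ref{lem:cutoff}:
\[
\E\tr[\rho_t\,\Gamma(g)]\le\frac{b^2}{w^2}\bigl(m+2\cN(s)\bigr)\le\frac{2b^2m}{w^2}.
\]
With~\eqref{eqn:J}, this yields $|\Phi'(t)|\le4b\sqrt{C_0}\,m/(w\sqrt t)$. Consequently,
\begin{equation}\label{eqn:stay}
\Phi(w)\ge m\Bigl(1-8b\sqrt{C_0/w}\Bigr).
\end{equation}

\subsubsection{The mass spreads out}

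Let $\eta=\xi_w-\Id$. Then $\rho_w-\Id=\eta^2+2\eta\preccurlyeq2\eta^2+\Id$. Also $\eta^2\preccurlyeq2(\eta-\E\eta)^2+2(\E\eta)^2$. Since $0\preccurlyeq g\preccurlyeq\Id$,
\[
\Phi(w)\le\E\tr g+4\E\fnorm{\eta-\E\eta}^2+4\norm{\E g}\,\fnorm{\E\eta}^2 .
\]
The first term is at most $\cN(s)<m/4$. The Poincar\'e inequality bounds the second by $4J(w)$. For the third, we use $\fnorm{\E\eta}^2\le\E\tr\eta^2\le m$ and Lemma~\ref{lem:cutoff}. Thus
\begin{equation}\label{eqn:leave}
\Phi(w)\le m\Bigl(\frac14+\frac{8C_0}{w}+\frac4{w^2}\Bigr).
\end{equation}
When $w$ is a sufficiently large absolute constant, \eqref{eqn:stay} and~\eqref{eqn:leave} contradict each other. Hence $m\le4\cN(s)$, and $\cN(s+2w)\le(v/3)\,\cN(s)\le\kappa^{-1}\cN(s)$.\qed

\end{document}
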